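\documentclass{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\pa}{\mathscr P}
\newcommand{\arr}{\mathscr P^{[1]}}
\newcommand{\ptr}{\mathsf{Ptr}}
\newcommand{\trn}{\mathsf{Triangles}_0}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\vd}{\varDelta}
\newcommand{\vt}{\varTheta}
\newcommand{\vu}{\varUpsilon}
\newcommand{\xto}{\xrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\up}[1]{{}^{#1}{!}}
\newcommand{\dn}[1]{{!}_{#1}}

\begin{document}

\title{The rotation axiom in pseudo-triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is a short proof of Pirashvili's theorem \cite[Theorem 6.2.1 and Corollary 6.2.2]{P}, which recognizes triangulated categories among pseudo-triangulated ones. The proof also shows that one of the conditions in that theorem follows from the others.

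We start with the setting. Triangulated categories are taken in the sense of Puppe \cite{puppe}, so the octahedral axiom plays no role. In such a category $\pa$ a commutative square extends to a morphism of distinguished triangles, but not uniquely. Pirashvili observed that the ambiguity is a square zero ideal, so that distinguished triangles form a singular extension of the category $\arr$ of arrows. This led him to pseudo-triangulated structures. These are singular extensions
$$
0\to\vu\to\ptr\xto{p}\arr\to0
$$
which respect the translation and have a prescribed kernel whenever one of the two arrows involved is splittable. Such a structure has Massey products, but need not have cones. His theorem says that it dominates a triangulated structure exactly when three conditions hold. First, the embedding $X\mapsto(0\to X)$ of $\pa$ in $\ptr$ has a left adjoint $L$. Second, $[-1]\circ L$ is right adjoint to $X\mapsto(X\to0)$. Third, the Massey product of each triangle produced by $L$ contains the identity.

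The first condition already gives every axiom except rotation. To obtain rotation, the proof in \cite{P} uses the right adjoint to show that $L$ inverts the so-called excising morphisms, produces a split epimorphism between two candidates for a cone, and applies the five lemma to long exact sequences. For the converse it appeals to a theorem of Heller \cite[Theorem 13.2]{heller}. We replace all of this by the identity (\ref{key}), from which both implications are read off in Section \ref{rotation}. The right adjoint is not used there; it comes out afterwards as a consequence. We also replace the passage to the idempotent completion in \cite[Proposition 3.7.1]{P} by a direct computation. No result of \cite{P} is assumed. The only outside input on triangulated categories is the pair of elementary facts recalled in Section \ref{puppe}.

The definitions, the verification of the axioms other than rotation, the description of cones as adjoints, and the idea of using the two factors of the Massey product to compare cones are all Pirashvili's. What is added here is the argument of Section \ref{rotation}, the redundancy of the second condition, and the proof of Proposition \ref{theta}. The nearest other work is Heller's characterization of distinguished triangles by Toda brackets, of which Christensen and Frankland gave a short proof \cite[Appendix B]{CF}; see also Muro \cite{muro}. That characterization presupposes a triangulation, whereas we have to construct one. Cones also appear as adjoints in Keller's morphic enhancements \cite[Appendix C]{krause}, where both categories are triangulated from the outset.

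One sign in \cite{P} has to be made explicit for the theorem to hold. This is done in Section \ref{massey}. The theorem itself is in Section \ref{main}.

\section{Preliminaries}

\subsection{Triangulated categories}\label{puppe}

A \emph{$\tau$-category} is an additive category $\pa$ with an autoequivalence $X\mapsto X[1]$. We write $(f,u,v)$ for a triangle $A\xto fB\xto uC\xto vA[1]$, and $(a,b,c)$ for a morphism of triangles. A class of \emph{distinguished} triangles makes $\pa$ \emph{triangulated} if it satisfies the following axioms, numbered as in \cite{P}.
\begin{itemize}
\item[TR1)] The class is closed under isomorphisms.
\item[TR2)] It contains $A\xto1A\to0\to A[1]$ for every $A$.
\item[TR3)] With $(f,u,v)$ it contains $(u,v,-f[1])$.
\item[TR4)] Every $f$ is the first morphism of a distinguished triangle.
\item[TR5)] If $(f,u,v)$ and $(f',u',v')$ are distinguished and $bf=f'a$, then there is a morphism $(a,b,c)$ from the first to the second.
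\end{itemize}

We call $g$ a \emph{weak cokernel} of $f$ if the morphisms $t$ with $tf=0$ are exactly those which factor through $g$. \emph{Weak kernels} are dual. Two standard facts about triangulated categories will be used; see \cite[Section 1.1]{neeman}. They require TR3 only in the direction stated above.
\begin{itemize}
\item If $(f,u,v)$ is distinguished, then each term of the sequence $f,u,v,f[1]$ is a weak cokernel of the preceding term and a weak kernel of the following one.
\item Two distinguished triangles with the same first morphism are related by an isomorphism of the form $(1,1,c)$.
\end{itemize}

\subsection{Arrows and the Toda bifunctor}

Throughout, $\pa$ is a $\tau$-category, and $f:A\to B$ and $f':A'\to B'$ are morphisms of $\pa$. They are the objects of the category $\arr$, whose morphisms $f\to f'$ are the pairs $(a,b)$ with $bf=f'a$. Its translation is $\tau f=-f[1]$, $\tau(a,b)=(a[1],b[1])$. We put
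$$
\dn X=(0\to X),\qquad \up X=(X\to0).
$$
An arrow $f$ is \emph{splittable} if $fsf=f$ for some $s$. In particular $\dn X$ and $\up X$ are splittable. The \emph{Toda bifunctor} on $\arr$ is
$$
\vd(f,f')=\frac{\Hom(A[1],B')}{f'\circ\Hom(A[1],A')+\Hom(B[1],B')\circ f[1]}.
$$

\section{Pseudo-triangulated categories}

\subsection{Definition and notation}

The following is \cite[Definition 4.1.1]{P}, written out.

\begin{De}
A \emph{pseudo-triangulated structure} on $\pa$ consists of
\begin{itemize}
\item a $\tau$-category $\ptr$, with translation $\tau$ and with one object $[f]$ for each arrow $f$ of $\pa$;
\item a full additive functor $p:\ptr\to\arr$, $[f]\mapsto f$, which commutes with $\tau$ and whose kernel $\vu$ is a square zero ideal, hence a bifunctor on $\arr$;
\item a natural transformation $\varphi:\vd\to\vu$, compatible with translations, such that $\varphi(f,f')$ is bijective if $f$ or $f'$ is splittable.
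\end{itemize}
\end{De}

For a morphism $x$ of $\ptr$ we write $p(x)=(x_0,x_1)$. For $a:A[1]\to B'$ we write $\br a:[f]\to[f']$ for the image under $\varphi$ of the class of $a$. Naturality of $\varphi$ and compatibility with translations mean that
\begin{equation}\label{nat}
y\,\br a\,x=\br{y_1\,a\,x_0[1]},\qquad \tau\br a=\br{a[1]}.
\end{equation}

Since $\vd(\dn X,f)=0=\vd(f,\up X)$, the functor $p$ is bijective on morphisms out of $\dn X$ and on morphisms into $\up X$. Hence $X\mapsto\dn X$ and $X\mapsto\up X$ lift uniquely to full embeddings of $\pa$ in $\ptr$. \emph{We regard $\pa$ as a full subcategory of $\ptr$ by means of the first one}, and write $X$ for $\dn X$. On this subcategory $\tau$ is $[1]$.

Let $i_f:B\to[f]$ be the unique lift of $(0,1)$, and let $j_f=\br1:[f]\to A[1]$. For $x:[f]\to[f']$ and $a:A[1]\to B'$ we have
\begin{equation}\label{ij}
x\,i_f=i_{f'}\,x_1,\qquad j_{f'}\,x=x_0[1]\,j_f,\qquad \br a=i_{f'}\,a\,j_f.
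\end{equation}
The first equality is checked after applying $p$, and the other two are cases of (\ref{nat}). The next lemma only restates the definition for morphisms with target in $\pa$.

\begin{Le}\label{exact}
Let $X$ be an object of $\pa$.
\begin{itemize}
\item[i)] A morphism $b:B\to X$ factors through $i_f$ iff $bf=0$.
\item[ii)] A morphism $y:[f]\to X$ factors through $j_f$ iff $y\,i_f=0$.
\item[iii)] A morphism $a:A[1]\to X$ factors through $f[1]$ iff $a\,j_f=0$.
\end{itemize}
In particular every morphism $\up A\to X$ equals $\br t$ for a unique $t:A[1]\to X$.
\end{Le}

\begin{proof}
Here $p(y)=(0,y\,i_f)$ and $\br a=a\,j_f$. So i) says that $p$ is full, while ii) and iii) say that $\varphi(f,\dn X)$ is surjective and injective. The last assertion is the case $B=0$.
\end{proof}

\subsection{The structure attached to a triangulation}\label{example}

Let $\pa$ be triangulated. Choose for each $f$ a distinguished triangle $(f,u_f,v_f)$, with third object $C_f$. The category $\trn$ has these triangles as objects and morphisms of triangles as morphisms. The functor $(a,b,c)\mapsto(a,b)$ to $\arr$ is full by TR5, and its kernel is
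$$
\vt(f,f')=\{c:C_f\to C_{f'}\mid cu_f=0,\ v_{f'}c=0\}.
$$
If $c\in\vt(f,f')$ and $c'\in\vt(f',f'')$, then $c'$ factors through $v_{f'}$, so $c'c=0$. The transformation $\theta:\vd\to\vt$ is given by $\theta(a)=u_{f'}\,a\,v_f$.

To define the translation one identifies the triangle chosen for $\tau f$ with the distinguished triangle $(-f[1],-u_f[1],-v_f[1])$, by an isomorphism $(1,1,-\kappa_f)$. Thus $\kappa_f:C_{\tau f}\to C_f[1]$ is an isomorphism with
\begin{equation}\label{kappa}
\kappa_f\,u_{\tau f}=u_f[1],\qquad v_f[1]\,\kappa_f=v_{\tau f}.
\end{equation}
One puts $\tau(a,b,c)=(a[1],b[1],\kappa_{f'}^{-1}\,c[1]\,\kappa_f)$. By (\ref{kappa}), $\theta$ is compatible with translations. Other choices give an isomorphic extension, with the same translation up to a natural isomorphism lying over the identity. As in \cite{P}, where $\kappa_f$ is left implicit, we do not distinguish between them. The following fact shows that $\trn$ is a pseudo-triangulated structure.

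\begin{Pro}\label{theta}
If $f$ or $f'$ is splittable, then $\theta(f,f')$ is bijective.
\end{Pro}

\begin{proof}
Write $u,v,u',v'$ for $u_f,v_f,u_{f'},v_{f'}$, and let $c\in\vt(f,f')$.

Suppose $fsf=f$. Since $f[1]$ kills $1-(sf)[1]$, we have $1=(sf)[1]+vr$ for some $r$, and hence $v=vrv$. As $c$ factors through $v$, we get $c=crv$. Also $cr=u'a$ for some $a$, because $v'cr=0$. So $c=\theta(a)$. If $u'av=0$, then $av=f'b$ for some $b$, and $a=a\,s[1]\,f[1]+f'br$ is zero in $\vd(f,f')$.

Suppose $f'sf'=f'$. Dually, $1=f's+ru'$ for some $r$. Then $c=u'rc$ and $rc=av$ for some $a$, so $c=\theta(a)$. If $u'av=0$, then $u'a=b\,f[1]$ for some $b$, and $a=f'sa+rb\,f[1]$ is zero in $\vd(f,f')$.
\end{proof}

\subsection{Massey products}\label{massey}

Let $\ptr$ be a pseudo-triangulated structure, and let $A\xto fB\xto gC\xto hD$ be morphisms of $\pa$ with $gf=0$ and $hg=0$. Since $p$ is full, there are morphisms
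$$
\up A\xto{\ x\ }[g]\xto{\ w\ }D\qquad\text{with}\qquad p(x)=(f,0),\quad w\,i_g=h.
$$
The \emph{Massey product} $\{h,g,f\}$ is the set of all $t:A[1]\to D$ such that $wx=-\br t$ for some such pair. The other pairs are $x+\br a$, $w+\br b$, and their composite is $wx+\br{ha+b\,f[1]}$. So $\{h,g,f\}$ is a coset of $h\circ\Hom(A[1],C)+\Hom(B[1],D)\circ f[1]$.

The minus sign is not printed in \cite[Section 4.3]{P}. It is forced by the assertion made there that for $\trn$ one recovers the classical bracket, to which Heller's theorem applies. Indeed, in $\trn$ we have $wx=\br{\beta\alpha}$ with $v_g\alpha=f[1]$ and $\beta u_g=h$, whereas the classical bracket \cite[Definition 3.1]{CF} requires $-v_g\alpha=f[1]$. The difference matters: for $f=3:\mathbb Z\to\mathbb Z$ in the derived category of abelian groups, $\{v_f,u_f,f\}=1+3\mathbb Z$ does not contain $-1$. With the unsigned product one must read $-1$ for $1$ in the Massey condition below.

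\subsection{Domination}\label{domination}

Let $\ptr$ and $\ptr'$ be pseudo-triangulated structures on $\pa$. Following \cite[Section 5.1]{P}, we say that $\ptr$ \emph{dominates} $\ptr'$, and write $\ptr'\le\ptr$, if the groups of morphisms of $\ptr'$ are the pushouts of those of $\ptr$ along a transformation $\xi:\vu\to\vu'$. Here $\xi$ must be compatible with translations, satisfy $\xi\varphi=\varphi'$, and be bijective when one argument is splittable.

Equivalently, there is an additive functor $J:\ptr\to\ptr'$ with
\begin{equation}\label{dom}
p'J=p,\qquad J\br a=\br a,\qquad J\tau=\tau J.
\end{equation}
Indeed, a pushout comes with such a functor. Conversely, let $\xi$ be the restriction of $J$ to $\vu$. It is bijective wherever $\varphi$ and $\varphi'$ are, and a map of short exact sequences which is the identity on quotients is a pushout. Note that $J$ is then bijective on $\Hom([f],[f'])$ whenever $f$ or $f'$ is splittable.

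\section{Recognition of triangulated categories}

From now on $\ptr$ is a pseudo-triangulated structure on $\pa$.

\subsection{Standard triangles}\label{standard}

Call $w:[f]\to C$, with $C$ in $\pa$, \emph{universal} if every morphism from $[f]$ to an object of $\pa$ equals $sw$ for a unique $s$. Suppose that the inclusion $\pa\subset\ptr$ has a left adjoint $L$. Its unit $w_f:[f]\to L[f]$ is universal, and $(Lx)\,w_f=w_{f'}\,x$ for $x:[f]\to[f']$. The \emph{standard triangle} of $f$ is
$$
A\xto fB\xto{u_f}L[f]\xto{v_f}A[1],\qquad\text{where}\quad u_f=w_f\,i_f,\quad v_f\,w_f=j_f.
$$
We declare a triangle distinguished if it is isomorphic to a standard one. Universal morphisms are unique up to isomorphism. Hence $(f,w\,i_f,v)$ is distinguished whenever $w$ is universal and $vw=j_f$.

\begin{Le}\label{easy}
\begin{itemize}
\item[i)] In the sequence $f,u_f,v_f,f[1],u_f[1]$ each term is a weak cokernel of the preceding one.
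\item[ii)] For $x:[f]\to[f']$ the triple $(x_0,x_1,Lx)$ is a morphism of standard triangles. Moreover $L\br a=u_{f'}\,a\,v_f$.
\item[iii)] The axioms TR1, TR2, TR4 and TR5 hold.
\end{itemize}
\end{Le}

\begin{proof}
i) For $u_f$, $v_f$ and $f[1]$ this is Lemma \ref{exact}, transported along the bijection $s\mapsto s\,w_f$. For $u_f[1]$ apply the autoequivalence $[1]$.

ii) The three identities (\ref{ij}) give
$$
(Lx)\,u_f=u_{f'}\,x_1,\qquad v_{f'}\,(Lx)\,w_f=x_0[1]\,v_f\,w_f,\qquad (L\br a)\,w_f=u_{f'}\,a\,v_f\,w_f,
$$
and $w_f$ can be cancelled.

iii) TR1 and TR4 hold by construction. TR5 follows from ii), since $p$ is full. If $f=1_A$, then i) gives $u_f=0$ and $v_f=0$, and shows that the identity of $L[f]$ factors through $v_f$. So $L[f]=0$, which is TR2.
\end{proof}

\subsection{Rotation}\label{rotation}

We keep the left adjoint $L$.

\begin{Pro}\label{rot}
The axiom TR3 holds iff $1\in\{v_f,u_f,f\}$ for all $f$.
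\end{Pro}

\begin{proof}
Fix $f$, and write $u=u_f$, $v=v_f$. Consider any pair $x,w$ defining the Massey product, that is,
$$
\up A\xto{\ x\ }[u]\xto{\ w\ }A[1],\qquad p(x)=(f,0),\quad w\,i_u=v,\quad wx=-\br t.
$$
Put $z=j_u+f[1]\,w:[u]\to B[1]$. By (\ref{nat}) we have $j_u\,x=\br{f[1]}$, and therefore
\begin{equation}\label{key}
zx=\br{f[1]\,(1-t)}.
\end{equation}

Assume $1\in\{v,u,f\}$, and choose the pair with $t=1$. It is enough to show that $z=0$ and that $w$ is universal, for then $(u,v,-f[1])$ is distinguished.

Since $z\,i_u=f[1]\,v=0$, Lemma \ref{exact} ii) gives $z=n\,j_u$ for some $n$. Then $\br{n\,f[1]}=zx=0$, so $n\,f[1]=0$. By Lemma \ref{easy} i), $n$ factors through $u[1]$. Hence $z=n\,j_u=0$ by Lemma \ref{exact} iii).

Now let $y:[u]\to X$, with $X$ in $\pa$. We have $(y\,i_u)\,u=0$ by Lemma \ref{exact} i), so $y\,i_u=sv$ for some $s$. Then $(y-sw)\,i_u=0$, so $y-sw$ factors through $j_u=-f[1]\,w$. Thus $y$ factors through $w$. The factorization is unique, since $sw=0$ implies $\br s=-swx=0$ and so $s=0$. This proves TR3 for standard triangles, and hence for all distinguished ones.

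Conversely, assume TR3, so that $\pa$ is triangulated. By TR5 there is a morphism $(1,1,c)$ from the standard triangle of $u$ to $(u,v,-f[1])$. Take $w=c\,w_u$ and any $x$. Then $w\,i_u=v$ and $z=0$, so $f[1]\,(1-t)=0$ by (\ref{key}). As $v$ is a weak kernel of $f[1]$, we get $1=t+va$ for some $a$. Hence $1$ lies in the coset $\{v,u,f\}$.
\end{proof}

\subsection{Adjoints from a domination}

In this subsection no left adjoint is assumed.

\begin{Le}\label{adj}
Let $\pa$ be triangulated, and let $J:\ptr\to\trn$ satisfy {\rm(\ref{dom})}. Define $C:\ptr\to\pa$ by $C[f]=C_f$ and $Jx=(x_0,x_1,Cx)$. Then $C$ is left adjoint to the inclusion of $\pa$, and its standard triangles are the triangles chosen in $\trn$. Moreover $[-1]\circ C$ is right adjoint to $X\mapsto\up X$.
\end{Le}

\begin{proof}
The triangles chosen for $\dn X$ and $\up X$ may be identified with
$$
0\to X\xto1X\to0\qquad\text{and}\qquad X\to0\to X[1]\xto1X[1].
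$$
A morphism from a distinguished triangle into the first, or from the second into a distinguished triangle, is determined by its third component, which is arbitrary. Since $J$ is bijective on such morphisms, $C$ induces natural bijections
$$
\Hom_\ptr([f],X)\cong\Hom_\pa(C_f,X),\qquad \Hom_\ptr(\up X,[f])\cong\Hom_\pa(X[1],C_f).
$$
These are the two adjunctions. The unit $w_f$ of the first satisfies $Cw_f=1$. Also $Ci_f=u_f$ and $Cj_f=\theta(1)=v_f$. So $w_f\,i_f=u_f$ and $v_f\,w_f=j_f$, as one sees by applying $C$.
\end{proof}

\subsection{The main result}\label{main}

The equivalence of a) and c) below, together with the first and last assertions, is \cite[Theorem 6.2.1]{P}. Condition b) is the strengthening announced in the introduction.

\begin{Th}\label{thm}
Let $\ptr$ be a pseudo-triangulated structure on $\pa$ such that $X\mapsto\dn X$ has a left adjoint $L$. Then the triangles isomorphic to standard ones satisfy TR1, TR2, TR4 and TR5, and the following are equivalent.
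\begin{itemize}
\item[a)] They satisfy TR3, so that $\pa$ is triangulated.
\item[b)] $1_{A[1]}\in\{v_f,u_f,f\}$ for every $f:A\to B$.
\item[c)] Condition {\rm b)} holds, and $[-1]\circ L$ is right adjoint to $X\mapsto\up X$.
\end{itemize}
When these conditions hold, $\trn\le\ptr$.
\end{Th}

\begin{proof}
Lemma \ref{easy} gives the four axioms, and Proposition \ref{rot} shows that a) and b) are equivalent. Clearly c) implies b). Assume a), and form $\trn$ from the standard triangles. By Lemma \ref{easy} ii), $Jx=(x_0,x_1,Lx)$ is an additive functor satisfying the first two conditions in (\ref{dom}).

For the third, note that $\tau$ is an autoequivalence of $\ptr$ restricting to an autoequivalence of $\pa$. So $\tau w_f$ is universal, and $\tau w_f=\kappa_f\,w_{\tau f}$ for an isomorphism $\kappa_f$. Since $\tau i_f=i_{\tau f}$ and $\tau j_f=j_{\tau f}$, these isomorphisms satisfy (\ref{kappa}), and we use them to define the translation of $\trn$. For $x:[f]\to[f']$, both $\kappa_{f'}\,L(\tau x)$ and $(Lx)[1]\,\kappa_f$ give $\tau(w_{f'}x)$ when composed with $w_{\tau f}$. They are therefore equal, that is, $J\tau=\tau J$.

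Thus $\trn\le\ptr$. Lemma \ref{adj}, with $C=L$, now supplies the right adjoint in c).
\end{proof}

The equivalence of i) and ii) in the next statement is \cite[Corollary 6.2.2]{P}.

\begin{Co}
For a pseudo-triangulated structure $\ptr$ on $\pa$ the following are equivalent.
\begin{itemize}
\item[i)] $\pa$ has a triangulated structure with $\trn\le\ptr$.
\item[ii)] The functor $X\mapsto\dn X$ has a left adjoint $L$, the functor $[-1]\circ L$ is right adjoint to $X\mapsto\up X$, and $1\in\{v_f,u_f,f\}$ for all $f$.
\item[iii)] The functor $X\mapsto\dn X$ has a left adjoint, and $1\in\{v_f,u_f,f\}$ for all $f$.
\end{itemize}
\end{Co}

\begin{proof}
Trivially ii) implies iii), and iii) implies i) by Theorem \ref{thm}. Assume i). Lemma \ref{adj} gives a left adjoint whose standard triangles are the chosen ones. The class it defines is then the given triangulation, so TR3 holds, and Theorem \ref{thm} yields ii).
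\end{proof}

\end{document}
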